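\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{letterlemma}{Lemma}
\renewcommand{\theletterlemma}{\Alph{letterlemma}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title[A short proof of the two weight inequality]{A short proof of the two weight inequality for Bergman projection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $1<p<\infty$, and let $\om$ and $v$ be regular radial weights on the unit disc. Pel\'aez and R\"atty\"a proved that the Bergman projection $P_\om$ and its maximal version $P^+_\om$ are bounded on $L^p_v$ exactly when $(\om/v)^{p'}v$ is regular. We give a short self-contained proof of this theorem. The only kernel estimate needed follows from first differences of moments, the Cauchy--Schwarz inequality and Parseval's identity. Young's convolution inequality, applied in the angle and then in the radius, yields the boundedness of $P^+_\om$.
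\end{abstract}

\maketitle

\section{Introduction}

Let $\om$ be a radial weight on the unit disc $\D$, let $dA=dx\,dy/\pi$, and write $L^p_\om=L^p(\D,\om\,dA)$. The analytic functions in $L^2_\om$ form the Bergman space $A^2_\om$. Its reproducing kernels $B^\om_z$ define the Bergman projection and the maximal Bergman projection,
\begin{align*}
P_\om(f)(z)&=\int_\D f(\z)\overline{B^\om_z(\z)}\,\om(\z)\,dA(\z),\\
P^+_\om(f)(z)&=\int_\D |f(\z)|\,|B^\om_z(\z)|\,\om(\z)\,dA(\z).
\end{align*}

This note concerns the inequality
\begin{equation}\label{eq:twoweight}
\|P_\om(f)\|_{L^p_v}\le C\|f\|_{L^p_v},\qquad 1<p<\infty.
\end{equation}
For the standard weights $\om(z)=(1-|z|^2)^\gamma$ the kernels are explicit, and the admissible weights $v$ were found by B\'ekoll\'e and Bonami~\cite{BB}. Pel\'aez and R\"atty\"a \cite[Theorem~3]{PR16} characterized \eqref{eq:twoweight} for all regular $\om$ and $v$, where no closed formula for the kernel is available. Most of their work goes into estimating the integral means of $B^\om_z$. For this they use a Littlewood--Paley formula, decomposition norms, smooth Hadamard products and the Hardy--Littlewood inequalities. They then apply Schur's test. The extensions in \cite{KPR} and \cite[Theorem~13]{PR21} rest on the same kernel estimates.

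The most direct earlier route to the required estimate that we know is due to Pennanen, R\"atty\"a, Wang and Wu~\cite{PRWW}. They integrate a sharp pointwise bound for $B^\om_z$, which they prove by means of differences of high order, an induction on that order and Fa\`a di Bruno's formula. Li and Wang~\cite{LW} give another proof of such pointwise bounds, and an application to weighted inequalities appears in~\cite{DHWW}.

These kernel estimates say much more than \eqref{eq:twoweight} requires, and we neither use nor reprove them. One upper bound for the $L^1$-means is enough, and we show that it has a proof of a few lines. The rest of the argument needs no Schur test function and no adjoint operator. Beyond the series for the kernel, the only tools are Parseval's identity, the inequalities of H\"older and Minkowski, and Young's inequality $\|k*g\|_{L^p}\le\|k\|_{L^1}\|g\|_{L^p}$ on the circle and on the line.

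We write $p'=p/(p-1)$. The notation $a\lesssim b$ means that $a\le Cb$ with $C$ depending only on the weights and the exponents involved, and $a\asymp b$ means $a\lesssim b\lesssim a$.

\subsection{Background on weights}

A radial weight is an integrable function $w\ge0$ on $[0,1)$, extended to $\D$ by $w(z)=w(|z|)$. Its tails and moments are
$$
\wh w(r)=\int_r^1w(s)\,ds,\qquad w_x=\int_0^1s^xw(s)\,ds,
$$
and, as usual, $\wh w$ is assumed to be positive on $[0,1)$. The weight is \emph{regular}, written $w\in\R$, if there are constants $\alpha=\alpha(w)>0$ and $\beta=\beta(w)>0$ such that
\begin{equation}\label{eq:regular}
\alpha\,\wh w(r)\le(1-r)w(r)\le\beta\,\wh w(r),\qquad 0\le r<1.
\end{equation}
The definition in \cite{PR16} also asks that $\wh w(r)\lesssim\wh w(\frac{1+r}2)$. This is automatic by part (i) of the following known lemma, so the two classes coincide.

\begin{letterlemma}\label{le:weights}
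If $w$ satisfies \eqref{eq:regular}, then
\begin{itemize}
\item[\rm(i)] $\displaystyle\left(\frac{1-s}{1-r}\right)^{\beta}\le\frac{\wh w(s)}{\wh w(r)}\le\left(\frac{1-s}{1-r}\right)^{\alpha}$ for $0\le r\le s<1$;
\item[\rm(ii)] $\displaystyle\int_0^1s^x(1-s)w(s)\,ds\le\frac{\beta\,w_x}{x+1}$ for $x\ge0$.
\end{itemize}
\end{letterlemma}

\begin{proof}
For (i), integrate $-(\log\wh w)'=w/\wh w$ over $(r,s)$ and use \eqref{eq:regular}. The integral in (ii) is at most $\beta\int_0^1s^x\wh w(s)\,ds=\beta w_{x+1}/(x+1)$, and $w_{x+1}\le w_x$.
\end{proof}

\section{Main results}

The normalized monomials are an orthonormal basis of $A^2_\om$, and therefore
\begin{equation}\label{eq:kernel}
B^\om_z(\z)=K(\overline z\z),\qquad\text{where}\quad K(z)=\sum_{n=0}^\infty a_nz^n,\quad a_n=\frac1{2\om_{2n+1}}.
\end{equation}
For a measurable function $f$ on $\D$, put
$$
M_p(r,f)=\left(\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta\right)^{1/p}.
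$$
The kernel estimate we need is the following consequence of \cite[Theorem~1]{PR16}, which we prove directly.

\begin{theorem}\label{th:kernel}
If $\om\in\R$, then $M_1(r,K)\lesssim1/\wh\om(r)$ for $0\le r<1$.
\end{theorem}

The proof applies the Cauchy--Schwarz inequality to the factorization
$$
K'(z)=\frac1{1-z}\cdot(1-z)K'(z).
$$
Bounding an $L^1$-norm by two $L^2$-norms in this way is a classical device, familiar from the Carlson--Beurling inequality. Multiplying the kernel by powers of $1-z$, and controlling the resulting differences of moments by estimates like Lemma~\ref{le:weights}(ii), is done in \cite[Section~2]{PR22} for exponents $p\ge2$, and again in \cite{PRWW}; see also \cite[(1.3)]{PR21}. Our observation is that for the derivative $K'$ a single difference already gives the sharp $L^1$-bound. The derivative matters: the same factorization of $K$ cannot give a bound of smaller order than $(1-r)^{-1/2}$, which is too large when $\om(r)=(1-r)^\gamma$ and $-1<\gamma<-\frac12$.

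From Theorem~\ref{th:kernel} we obtain the main theorem of \cite{PR16}.

\begin{theorem}[Pel\'aez and R\"atty\"a]\label{th:main}
For $1<p<\infty$ and $\om,v\in\R$, these three statements are equivalent:
\begin{itemize}
\item[\rm(a)] $P^+_\om$ is bounded on $L^p_v$;
\item[\rm(b)] $P_\om$ is bounded on $L^p_v$;
\item[\rm(c)] $\sigma=\left(\frac\om v\right)^{p'}v$ is a regular weight.
\end{itemize}
\end{theorem}

Condition (c) enters through the identity $\om=v^{1/p}\sigma^{1/p'}$. In the variable $x=\log\frac1{1-r}$, the interaction between two circles decays exponentially with their distance, in one direction because $v$ is regular and in the other because $\sigma$ is. Estimating circle by circle is customary for mixed norm spaces, and the passage to a convolution is the usual treatment of Hilbert-type kernels; compare \cite[Chapter~IX]{HLP}. For the necessity of (c) we keep the idea, used in \cite{Dostanic} and \cite{PR16}, of testing on a single frequency.

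Further equivalent conditions, and their self-improvement, are given in \cite[Section~4]{PR16}. They play no role in our proof of Theorem~\ref{th:main}, but they are easy to recover from it.

\begin{corollary}\label{co:conditions}
Let $1<p<\infty$, $0<q<\infty$ and $\om,v\in\R$. Set $u=\wh\om/\wh v^{\,1/p}$ and $d\mu(s)=ds/(1-s)$. Each of the conditions below, required uniformly in $0\le r<1$, is equivalent to the boundedness of $P_\om$ on $L^p_v$:
\begin{itemize}
\item[\rm(i)] $u(s)\lesssim\left(\frac{1-s}{1-r}\right)^\e u(r)$ for some $\e>0$ and all $r\le s<1$;
\item[\rm(ii)] $\int_r^1u^q\,d\mu\lesssim u(r)^q$;
\item[\rm(iii)] $\int_0^ru^{-q}\,d\mu\lesssim u(r)^{-q}$;
\item[\rm(iv)] $\big(\int_0^ru^{-p}\,d\mu\big)^{1/p}\big(\int_r^1u^{p'}\,d\mu\big)^{1/p'}\lesssim1$.
\end{itemize}
If they hold for $p$, then they hold for $p-\delta$ whenever $\delta>0$ is small enough.
\end{corollary}

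By \eqref{eq:regular}, the five integral conditions of \cite[Theorem~11]{PR16} are (ii) with $q=p'$ and $q=1$, (iii) with $q=p$ and $q=1$, and (iv).

\section{Integral means of reproducing kernels}

\begin{proof}[Proof of Theorem~\ref{th:kernel}]
Let $\beta=\beta(\om)$. Since $1-s^2\le2(1-s)$, Lemma~\ref{le:weights}(ii) gives
$$
0\le\om_{2n+1}-\om_{2n+3}\le\frac{\beta\,\om_{2n+1}}{n+1},
\qquad\text{that is,}\qquad
0\le a_{n+1}-a_n\le\frac{\beta\,a_{n+1}}{n+1}.
$$
Hence $(1-z)K'(z)=\sum_{n\ge0}b_nz^n$, where
$$
0\le b_n=a_{n+1}+n(a_{n+1}-a_n)\le(1+\beta)a_{n+1}.
$$
Fix $0<t<1$ and put $\rho=1-\frac{1-t}4$. Then $\rho\ge\frac34$, and $\rho^4\ge t$ by Bernoulli's inequality. By Lemma~\ref{le:weights}(i),
$$
\om_{2n+3}\ge\rho^{2n+3}\,\wh\om(\rho)\gtrsim t^{n/2}\,\wh\om(t),
\qquad\text{and so}\qquad
b_n^2t^{2n}\lesssim\frac{t^n}{\wh\om(t)^2}.
$$
The Cauchy--Schwarz inequality, Parseval's identity and \eqref{eq:regular} now yield
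$$
M_1(t,K')\le\Bigg(\sum_{n=0}^\infty t^{2n}\Bigg)^{1/2}\Bigg(\sum_{n=0}^\infty b_n^2t^{2n}\Bigg)^{1/2}
\lesssim\frac1{(1-t)\,\wh\om(t)}\asymp\frac{\om(t)}{\wh\om(t)^2}.
$$
The last expression is the derivative of $1/\wh\om$. Integrating along radii, we get
\[
M_1(r,K)\le a_0+\int_0^rM_1(t,K')\,dt\lesssim1+\frac1{\wh\om(r)}\lesssim\frac1{\wh\om(r)}.\qedhere
\]
\end{proof}

\section{Projections}

\subsection{Two weight inequality}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $|P_\om(f)|\le P^+_\om(f)$, (a) implies (b).

\medskip

(b)$\Rightarrow$(c). Let $\beta=\beta(\om)$ and $\frac12\le r<R<1$, and let $n$ be the integer part of $\beta/(1-r)$. Then $r^{2n+1}\gtrsim1$, because $r^{1/(1-r)}\ge\frac14$. Moreover, Lemma~\ref{le:weights}(ii) gives
$$
\om_{2n+1}\le\wh\om(r)+\int_0^rs^{2n+1}\frac{1-s}{1-r}\,\om(s)\,ds\le\wh\om(r)+\frac{\om_{2n+1}}2,
$$
so that $\om_{2n+1}\le2\,\wh\om(r)$.

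By \eqref{eq:regular}, the functions $\om$, $v$ and $\sigma$ are bounded and bounded away from zero on $[0,R]$. Thus $I=\int_r^R\sigma(s)\,ds$ is positive and finite, and
$$
f(se^{i\varphi})=e^{in\varphi}\,\frac{\sigma(s)}{\om(s)}\,\chi_{[r,R]}(s)
$$
is bounded and compactly supported. Since $(\sigma/\om)^pv=\sigma$, we have $\|f\|_{L^p_v}^p\le2I$. By \eqref{eq:kernel},
$$
P_\om(f)(z)=\frac{z^n}{\om_{2n+1}}\int_r^Rs^{n+1}\sigma(s)\,ds.
$$
Hence $|P_\om(f)|\ge r^{2n+1}I/\om_{2n+1}\gtrsim I/\wh\om(r)$ on the annulus $r\le|z|<1$, whose measure with respect to $v\,dA$ is at least $\wh v(r)$. So (b) gives $\wh v(r)^{1/p}I/\wh\om(r)\lesssim I^{1/p}$. Dividing by $I^{1/p}$ and letting $R\to1^-$, we find that $\sigma$ is integrable and
\begin{equation}\label{eq:BB}
\wh v(r)^{1/p}\,\wh\sigma(r)^{1/p'}\lesssim\wh\om(r)
\end{equation}
for $\frac12\le r<1$. This extends to $0\le r\le\frac12$, where both sides are continuous and positive. The reverse of \eqref{eq:BB} is H\"older's inequality for $\om=v^{1/p}\sigma^{1/p'}$. Consequently,
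\begin{equation}\label{eq:sigma}
\wh\sigma(r)\asymp\wh\om(r)^{p'}\,\wh v(r)^{1-p'}\asymp(1-r)\,\om(r)^{p'}v(r)^{1-p'}=(1-r)\sigma(r),
\end{equation}
which is (c).

\medskip

(c)$\Rightarrow$(a). The three weights in $\om=v^{1/p}\sigma^{1/p'}$ are regular, so
\begin{equation}\label{eq:tails}
\wh\om\asymp\wh v^{\,1/p}\,\wh\sigma^{1/p'}.
\end{equation}
Let $f\in L^p_v$. In polar coordinates,
$$
P^+_\om(f)(re^{i\theta})=2\int_0^1\left(\frac1{2\pi}\int_0^{2\pi}|K(rse^{i(\theta-\varphi)})|\,|f(se^{i\varphi})|\,d\varphi\right)\om(s)s\,ds.
$$
Minkowski's inequality, Young's inequality on the circle and Theorem~\ref{th:kernel} show that
$$
M_p(r,P^+_\om(f))\lesssim\int_0^1\frac{M_p(s,f)}{\wh\om(rs)}\,\om(s)s\,ds
\asymp\int_0^1\frac{\wh\om(s)}{\wh\om(rs)}\,sM_p(s,f)\,\frac{ds}{1-s}.
$$
Put $F(s)=\wh v(s)^{1/p}sM_p(s,f)$ and $G(r)=\wh v(r)^{1/p}M_p(r,P^+_\om(f))$. By \eqref{eq:tails}, the last estimate reads
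\begin{equation}\label{eq:radial}
G(r)\lesssim\int_0^1\left(\frac{\wh v(r)}{\wh v(rs)}\right)^{1/p}\left(\frac{\wh\sigma(s)}{\wh\sigma(rs)}\right)^{1/p'}F(s)\,\frac{ds}{1-s}.
\end{equation}
Write $1-r=e^{-x}$ and $1-s=e^{-y}$, so that $ds/(1-s)=dy$, and let $\e$ be the smaller of $\alpha(v)/p$ and $\alpha(\sigma)/p'$. By Lemma~\ref{le:weights}(i) and the inequality $1-rs\ge\max\{1-r,1-s\}$, the product of the two quotients in \eqref{eq:radial}, with their exponents, is at most
$$
\left(\frac{(1-r)(1-s)}{(1-rs)^2}\right)^\e\le e^{-\e|x-y|}.
$$
Since $e^{-\e|x|}$ is integrable, Young's inequality on the line and the regularity of $v$ give
\[
\|P^+_\om(f)\|_{L^p_v}^p\lesssim\int_0^1G(r)^p\frac{dr}{1-r}\lesssim\int_0^1F(s)^p\frac{ds}{1-s}\lesssim\|f\|_{L^p_v}^p.\qedhere
\]
\end{proof}

\subsection{Self-improving conditions}

The equivalence of (i)--(iii) in Corollary~\ref{co:conditions} is a version of a classical lemma of Bari and Stechkin~\cite{BS}. We include the argument.

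\begin{proof}[Proof of Corollary~\ref{co:conditions}]
Let $U(x)=u(1-e^{-x})$ for $x\ge0$. In this variable $d\mu=dx$, and (i) says that $U(y)\lesssim e^{-\e(y-x)}U(x)$ for $y\ge x$. By integration, (i) implies (ii) and (iii) for every $q$, and hence also (iv).

For the converses, note that Lemma~\ref{le:weights}(i) gives
\begin{equation}\label{eq:local}
U(x)\asymp U(y),\qquad |x-y|\le1.
\end{equation}
If (ii) holds, then $T(x)=\int_x^\infty U^q$ satisfies $T\asymp U^q=-T'$ by \eqref{eq:local}. Thus $T(y)\le e^{-c(y-x)}T(x)$ for some $c>0$ and all $y\ge x$, which gives (i). If (iii) holds, then $S(x)=\int_0^xU^{-q}$ satisfies $S\asymp U^{-q}=S'$ on $[1,\infty)$, and so $S(y)\ge e^{c(y-x)}S(x)$ for $y\ge x\ge1$. This gives (i) for $x\ge1$, and \eqref{eq:local} removes the restriction. Finally, (iv) implies (iii) with $q=p$, because $\int_x^\infty U^{p'}\gtrsim U(x)^{p'}$. Therefore (i)--(iv) are equivalent, whatever the value of $q$.

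Since $\sigma(s)\asymp u(s)^{p'}/(1-s)$, condition (ii) with $q=p'$ is \eqref{eq:BB}. By \eqref{eq:sigma} and \eqref{eq:tails}, this holds exactly when $\sigma\in\R$, so Theorem~\ref{th:main} applies.

If $p$ is replaced by $p_1\in(1,p)$, then, by Lemma~\ref{le:weights}(i), the quotient $U(y)/U(x)$ with $y\ge x$ is multiplied by at most $e^{\eta(y-x)}$, where $\eta=\beta(v)\big(\frac1{p_1}-\frac1p\big)$. Hence (i) persists as long as $\eta<\e$.
\end{proof}

\end{document}
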